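\documentclass[10pt,oneside]{amsart}
\usepackage[paper=a4paper,text={135mm,216mm},centering]{geometry}
\usepackage{amssymb,enumitem}
\usepackage[bookmarks]{hyperref}

\newtheorem{theoremalpha}{Theorem}
\renewcommand{\thetheoremalpha}{\Alph{theoremalpha}}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}
\newcommand{\named}[1]{\par\medskip\noindent\textbf{#1.}\ }

\def\Z{\mathbb{Z}}
\def\Q{\mathbb{Q}}
\def\R{\mathbb{R}}
\def\cT{\mathcal{T}}
\def\cA{\mathcal{A}}
\def\cK{\mathcal{K}}
\def\fs{\mathfrak{s}}
\def\ft{\mathfrak{t}}
\def\sm{\smallsetminus}
\def\csum{\mathbin{\#}}
\def\spinc{spin$^c$}
\def\rhot{\rho^{(2)}}
\def\dbot{d_{\mathrm{bot}}}
\def\dmax{d_{\max}}
\DeclareMathOperator{\lk}{lk}
\DeclareMathOperator{\sign}{sign}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\Wh}{Wh}

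\begin{document}

\title{Twisted bands and the bipolar filtration}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
  Cha and Kim proved that the graded quotients of the bipolar filtration of
  topologically slice knots have infinite rank in all degrees $n\ge 2$.  We
  give a short proof.  Their computation of $d$-invariants of branched covers
  is replaced by an averaging estimate, which applies as soon as one band of
  the knot is sufficiently twisted.  Topological slice disks reduce linear
  independence to a statement about a single knot, so that amenable signatures
  are not needed.
\end{abstract}

\maketitle

\section{Introduction}

By the work of Freedman and Donaldson, a knot in $S^3$ can bound a locally flat
disk in the 4-ball and yet bound no smooth one.  The smooth concordance classes
of topologically slice knots form an abelian group~$\cT$.  Cochran, Harvey and
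Horn~\cite{CHH} proposed to study this group through a sequence of subgroups
\[
  \cT \supset \cT_0 \supset \cT_1 \supset \cT_2 \supset \cdots
\]
called the \emph{bipolar filtration}.  Roughly, a knot lies in $\cT_n$ if it is
slice in definite 4-manifolds of both signs, whose second homology lifts to the
$n$th derived cover of the disk exterior.

The usual slice obstructions from Heegaard Floer homology vanish on~$\cT_1$,
and topological slice obstructions vanish on all of~$\cT$.  By combining the
two kinds, it was shown in~\cite{CHH} that $\cT_1/\cT_2$ has positive rank.
Cochran and Horn~\cite{CH} showed that $\cT_0/\cT_1$ has infinite rank.  The
higher quotients were treated by Cha and Kim.

\begin{theoremalpha}[Cha and Kim~\cite{CK}]
  \label{theorem:main}
  The group $\cT_n/\cT_{n+1}$ has infinite rank for every $n\ge 2$.
\end{theoremalpha}

Their method was later extended by Cha~\cite{Cha21} to study primary
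decomposition, and by Kim, Kim and Kim~\cite{KKK} to the case $n=1$.  The
purpose of this paper is to give a simpler proof of
Theorem~\ref{theorem:main}.  It uses no result of \cite{CK}, \cite{Cha21}
or~\cite{KKK}, and it differs from those papers in two respects.

\subsubsection*{Estimating $d$-invariants by averaging}

The smooth part of the proof concerns the $m$-fold cyclic branched covers of a
knot for infinitely many~$m$.  In~\cite{CK}, Kirby calculus produces a
cobordism with $5m-9$ handles from each cover to a connected sum of surgeries
on knots.  One then proves that it is definite, constructs a particular \spinc\
structure on it, and evaluates the $d$-invariant of the far end.
In~\cite{Cha21}, N\'emethi's work on plumbed manifolds is used in addition.

We start instead from a pretzel knot which has about $k$ full twists in one
band, with $k$ large.  Untwisting this band lifts to a cobordism with
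intersection matrix~$-I$ of size~$km$.  If the 4-manifold to be excluded
existed, an average over \spinc\ structures would force the far end to have a
$d$-invariant of at least~$km/16$.  But all its $d$-invariants are bounded by a
multiple of $m$ which does not depend on~$k$.  We never have to identify a
3-manifold or single out a \spinc\ structure.

\subsubsection*{Independence from topological slice disks}

To separate the terms of a linear combination, \cite{CK} uses the amenable
signature theorem, a commutator series with mixed coefficients, and knots with
prescribed signature functions.  Our estimate works equally well for infinitely
many pairwise coprime Alexander polynomials, so we take one knot for each.  In a
linear combination, the summands with other polynomials can then be capped off
by a \emph{topological} slice disk.  What remains is a question about one knot,
which is answered by the $L^2$-signatures of Cochran, Orr and
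Teichner~\cite{COT03}.

\subsubsection*{Comparison with earlier work}

The general plan is due to \cite{CHH} and~\cite{CK}: tie Whitehead doubles into
one band of a genus one knot and an iterated satellite into the other, and use
$d$-invariants or signatures according to which curve dies in a 4-manifold.  The
use of covers of large prime degree is an idea of~\cite{CK}.  Separating knots
by coprime polynomials is a familiar device \cite{Kim,CHL11}, and our
polynomials are those of~\cite{Cha21}.  Offsetting a knot by Whitehead doubles
goes back to \cite{HLR} and~\cite{CH}, and the growth of $d$-invariants under
twisting was observed for Kanenobu knots in~\cite{GW}.
Section~\ref{section:case-1} is a condensed form of arguments of Cochran and
Teichner~\cite{CT} and Cochran, Harvey and Leidy~\cite{CHL09}.  To my knowledge,
the new points are the averaging estimate and the reduction by topological
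slice disks.  Unlike the examples of~\cite{CK}, ours do not share an Alexander
polynomial, and we do not make the constants in their construction explicit.

\subsubsection*{Strategy of the proof and organization of the paper}

Section~\ref{section:examples} constructs the knots, each with a distinguished
curve~$\alpha$.  A linear relation among them gives a 4-manifold, and there are
two cases, according as $\alpha$ survives or dies in its rational Alexander
module.  Section~\ref{section:case-1} excludes the first case and
Section~\ref{section:case-2} excludes the second.  The upper bound for
$d$-invariants needed in the second case is proved in
Section~\ref{section:upper-bound}.

\section{The examples and the reduction to two cases}
\label{section:examples}

\subsection{The bipolar filtration}

Manifolds are compact and oriented, and are smooth unless they are called
topological.  For a knot $K$, we write $E(K)$ for the exterior, $M(K)$ for the
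zero surgery, $\Sigma_m(K)$ for the $m$-fold cyclic branched cover, and $-K$ for
the concordance inverse.  The unknot is~$U$.  If $H_1(X)=\Z$, we put
$\cA(X)=H_1(X;\Q[t^{\pm1}])$.  The derived series of a group $G$ is denoted
by~$G^{(n)}$.

\begin{definition}[{\cite[Definition~5.1]{CHH}}]
  An \emph{$n$-negaton} for $K$ is a connected 4-manifold $X$ with boundary
  $M(K)$ such that:
  \begin{enumerate}
  \item $H_1(M(K))\to H_1(X)$ is an isomorphism, and $\pi_1(X)$ is the normal
    closure of a meridian;
  \item $H_2(X)$ has a basis represented by disjoint closed connected surfaces
    $S_i$ with $S_i\cdot S_i=-1$;
  \item each $\pi_1(S_i)$ maps into $\pi_1(X)^{(n)}$.
  \end{enumerate}
  The knot $K$ is \emph{$n$-negative} if it has an $n$-negaton, and
  \emph{$n$-positive} if $-K$ has one.  The group $\cT_n$ consists of the
  classes in $\cT$ which are both $n$-negative and $n$-positive.
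\end{definition}

If $X$ is allowed to be a topological manifold and the $S_i$ to be locally flat,
we speak of a \emph{topological $n$-negaton}.  The exterior of a locally flat
slice disk is a topological $n$-negaton for all~$n$.

Let $P(\eta,J)$ denote the satellite knot obtained by tying $J$ into a knot $P$
along an unknotted curve~$\eta$.  Let $\Wh$ be the untwisted positive Whitehead
double of the right-handed trefoil, which is topologically slice~\cite{FQ}.  We
need the following elementary facts from \cite[Sections~2 and~3]{CHH}.
\begin{enumerate}[label=(B\arabic*)]
\item\label{item:sum} Being $n$-negative is invariant under smooth concordance
  and is preserved by connected sum.
\item\label{item:satellite} If $P$ is slice, $\lk(P,\eta)=0$ and $J$ is
  $n$-negative, then $P(\eta,J)$ is $(n+1)$-negative.  The same holds for
  positivity.
\item\label{item:trefoil} The left-handed trefoil is $0$-negative, and $\Wh$ is
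  $n$-positive for all~$n$.
\end{enumerate}

\subsection{Construction of the knots}
\label{subsection:construction}

Fix $n\ge 2$.  We construct a knot $K_s$ for each integer $s\ge 1$.  Put
$q=2s+1$, and for $k\ge 0$ let $R_k$ be the pretzel knot $P(q,-q,2k-1)$, where a
positive entry stands for positive crossings.  The two strands of each column
are oppositely oriented, so $(-1)$-surgery along a circle around a column lowers
its entry by~$2$.

The standard Seifert surface $F$ of $R_k$ consists of two disks joined by three
bands.  Let $a$ be the curve through the first and second bands, and $b_0$ the
curve through the second and third.  The curve $a$ is unknotted.  With suitable
orientations, the Seifert matrix in the basis $a,b_0$ is
$\left[\begin{smallmatrix}0&s+1\\ s&s+1-k\end{smallmatrix}\right]$.  So the
Alexander polynomial of every $R_k$ is
\[
  \Delta_s=\big((s+1)t-s\big)\big(st-(s+1)\big).
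\]
These polynomials are pairwise coprime and have no zeros on the unit circle.
Choose $k$ as follows.
\begin{enumerate}[label=(K\arabic*),series=choices]
\item\label{item:k} $k=s+1+jq$ for an integer $j$, and $k>4C_s+32$.  Here $C_s$
  is a constant depending only on~$s$, given by Lemma~\ref{lemma:untwisted}.
\end{enumerate}

Absorbing the second band into the disks, view $F$ as a disk with two bands,
with cores $a$ and~$b_0$.  Apply the power of a Dehn twist along $a$ which takes
$b_0$ to a curve $b$ homologous to $b_0+ja$.  This exhibits $F$ as a disk with
two bands with cores $a$ and~$b$, and the band of $b$ is still the third band of
the pretzel knot.  In the basis $a,b$ the Seifert matrix is
\begin{equation}
  \label{equation:seifert}
  \begin{bmatrix}0&s+1\\ s&0\end{bmatrix}.
\end{equation}
Let $\alpha$ and $\beta$ be linking circles of the two bands, oriented so that
$\lk(\alpha,a)=\lk(\beta,b)=1$.  Let $B$ be the knot type of~$b$; we will not
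need to know what it is.

Let $R(J,J')$ be obtained from $R_k$ by tying $J$ and $J'$ into the two bands,
along $\alpha$ and $\beta$ respectively.  We keep the names $F$, $a$, $b$,
$\alpha$, $\beta$ for the resulting Seifert surface and curves.  The Seifert
matrix is still~\eqref{equation:seifert}, and $a$ and $b$ now have knot types
$J$ and $B\csum J'$.  Next choose a knot $D$, using
Lemma~\ref{lemma:domination}.
\begin{enumerate}[resume*=choices]
\item\label{item:D} $D$ is a connected sum of copies of $\Wh$ such that the
  Heegaard Floer invariant $V_0(B\csum -D)$ vanishes.
\end{enumerate}

Given a knot $J_0$, define $J_{i+1}$ to be the 2-twisted positive Whitehead
double of~$J_i$.  This genus one knot has Seifert matrix
$\left[\begin{smallmatrix}-1&1\\ 0&2\end{smallmatrix}\right]$, and it is a
winding number zero satellite of $J_i$ whose pattern is the stevedore knot,
which is slice.  The meridian of $J_i$ is a linking circle of the second band.
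From the Seifert matrix, it generates
$\cA(E(J_{i+1}))\cong\Q[t^{\pm1}]/(2t^2-5t+2)$.  Define
\[
  K_s=R(J_{n-1},\,-B\csum D).
\]
Let $K_s^\circ$ be the knot given by this formula when $J_0=U$.  Then
$K_s=K_s^\circ(\eta_0,J_0)$ for a curve $\eta_0$ independent of~$J_0$.  Write
$\rho_0(J)$ for the average of the Levine-Tristram signature function of~$J$.
Our last choice is the following.
\begin{enumerate}[resume*=choices]
\item\label{item:J} $J_0$ is a connected sum of left-handed trefoils such that
  $|\rho_0(J_0)|>|\rhot(M(K_s^\circ),\phi)|$ for all homomorphisms $\phi$
  of~$\pi_1(M(K_s^\circ))$.
\end{enumerate}
This is possible because each trefoil contributes $4/3$ to $\rho_0$, while the
Cheeger-Gromov invariants $\rhot$ of a fixed 3-manifold are bounded (see
Section~\ref{subsection:rho}).

\begin{lemma}
  \label{lemma:bipolar}
  The knot $K_s$ is topologically slice, $n$-negative and $(n+1)$-positive.  In
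  particular it lies in~$\cT_n$.
\end{lemma}

\begin{proof}
  A genus one knot is (topologically) slice if its Seifert surface contains a
  nonseparating (topologically) slice curve of self-linking zero.  Applied
  to~$a$, this shows that $R(U,-B\csum D)$ is slice.  Applied to~$b$, it shows
  that $R(J_{n-1},-B)$ is slice and that $K_s$ is topologically slice.  By
  \ref{item:sum}--\ref{item:trefoil}, $J_{n-1}$ is $(n-1)$-negative and $D$ is
  $n$-positive.  Now $K_s$ is obtained by tying $J_{n-1}$ into the first of the
  two slice knots along~$\alpha$, and also by tying $D$ into the second
  along~$\beta$.  Apply~\ref{item:satellite} to each description.
\end{proof}

\subsection{Capping off the other summands}

We will show that the $K_s$ are linearly independent in $\cT_n/\cT_{n+1}$.
Suppose that a finite linear combination $\#_r\, c_rK_r$ lies in $\cT_{n+1}$,
with $c_s\ne 0$ for some~$s$.  Passing to the inverse if necessary, assume
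$c_s>0$.  From now on, write $K=K_s$ and $L=\#_{r\ne s}\,c_rK_r$.  Since $-K$ is
$(n+1)$-negative, we may add $c_s-1$ copies of it and conclude
from~\ref{item:sum} that $K\csum L$ has an $(n+1)$-negaton~$W$.

The manifold $\partial W=M(K\csum L)$ is the union of $E(K)$ and $E(L)$, with
meridians identified and longitudes identified.  So if $W'$ is bounded by
$M(-L)=-M(L)$, then $X=W\cup_{E(L)}W'$ is bounded by~$M(K)$.

\begin{lemma}
  \label{lemma:capping}
  If $W'$ is a \textup(topological\textup) $l$-negaton for $-L$ with
  $l\le n+1$, then $X$ is a \textup(topological\textup) $l$-negaton for~$K$.
  Moreover, $\alpha$ vanishes in $\cA(X)$ if and only if it vanishes
  in~$\cA(W)$.
\end{lemma}

\begin{proof}
  The space $E(L)$ is a homology circle containing a meridian of both $W$
  and~$W'$.  So $H_1(X)=\Z$, $H_2(X)=H_2(W)\oplus H_2(W')$, and the meridian
  normally generates~$\pi_1(X)$.  This gives the first assertion.  If
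  $\alpha=0$ in $\cA(X)$, the exact sequence
  \[
    \cA(E(L))\longrightarrow\cA(W)\oplus\cA(W')\longrightarrow\cA(X)
  \]
  shows that the Alexander polynomial of $L$ annihilates $\alpha$ in~$\cA(W)$.
  So does~$\Delta_s$.  These polynomials are coprime, and therefore $\alpha=0$
  in~$\cA(W)$.  The converse is clear.
\end{proof}

Since $-L$ lies in $\cT_n\subset\cT_1$, we have two choices for~$W'$.

\named{Case 1: $\alpha\ne0$ in $\cA(W)$}
Let $W'$ be the exterior of a topological slice disk for~$-L$.  Then $X$ is a
topological $(n+1)$-negaton for $K$ with $\alpha\ne0$ in~$\cA(X)$.  This
contradicts Theorem~\ref{theorem:case-1}.

\named{Case 2: $\alpha=0$ in $\cA(W)$}
Let $W'$ be a smooth $1$-negaton for~$-L$.  Then $X$ is a smooth $1$-negaton for
$K$ with $\alpha=0$ in~$\cA(X)$.  This contradicts
Theorem~\ref{theorem:case-2}.

\medskip
Thus Theorem~\ref{theorem:main} follows from Theorems~\ref{theorem:case-1}
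and~\ref{theorem:case-2}, each of which concerns the single knot~$K$.

\section{Case 1: An obstruction from Cheeger-Gromov invariants}
\label{section:case-1}

\begin{theorem}
  \label{theorem:case-1}
  If $X$ is a topological $(n+1)$-negaton for $K$, then $\alpha=0$ in~$\cA(X)$.
\end{theorem}

\subsection{The rational derived series}

Let $X$ be as in the theorem, and let $\pi=\pi_1(X)$.  Define $\pi^0=\pi$, and
let $\pi^{j+1}$ be the kernel of $\pi^j\to H_1(\pi^j;\Q)$.  Then
$\pi^{(j)}\subset\pi^j$, and $\Gamma_j=\pi/\pi^j$ is poly-torsion-free-abelian
(PTFA), with $\Gamma_1=\Z$.  A loop in $\pi^j$ lies in $\pi^{j+1}$ exactly when
its lift vanishes in $H_1(X;\Q\Gamma_j)$.

\named{Homology over the Ore field
  \textnormal{(\cite[Propositions~2.5, 2.9 and~2.11]{COT03})}}
If $\Gamma$ is PTFA, then $\Q\Gamma$ embeds in its skew field of
fractions~$\cK$.  If $Y$ is homotopy equivalent to a finite connected complex,
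$b_1(Y)=1$, and $\pi_1(Y)\to\Gamma$ is nontrivial, then
$H_0(Y;\cK)=H_1(Y;\cK)=0$.

\begin{lemma}
  \label{lemma:basis}
  Let $1\le j\le n+1$, and let $\cK$ be the skew field of~$\Gamma_j$.  Then
  lifts of the surfaces $S_i$ form a basis of $H_2(X;\cK)$, with intersection
  matrix~$-I$.
\end{lemma}

\begin{proof}
  Both $X$ and $M(K)$ have trivial $H_0$ and $H_1$ over~$\cK$.  By duality,
  $H_*(X;\cK)$ is concentrated in degree~$2$, so it has dimension
  $\chi(X)=b_2(X)$.  The $S_i$ lift to the $\Gamma_j$-cover because
  $\pi^{(n+1)}\subset\pi^j$.  All their lifts are disjoint, so the intersection
  matrix is~$-I$.  Hence they are $b_2(X)$ linearly independent classes.
\end{proof}

By construction, $M(K)$ contains nested knot exteriors
$E(J_{n-1})\supset\cdots\supset E(J_0)$.

\begin{lemma}
  \label{lemma:nontrivial}
  Suppose $\alpha\ne0$ in $\cA(X)$.  Then for $1\le j\le n$, the group
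  $\pi_1(E(J_{n-j}))$ maps into $\pi^j$ and has infinite cyclic image
  in~$\Gamma_{j+1}$.
\end{lemma}

\begin{proof}
  A knot group is normally generated by a meridian, and $\pi^j/\pi^{j+1}$ is
  torsion-free abelian.  So the assertion says that the meridian of $J_{n-j}$
  lies in $\pi^j\sm\pi^{j+1}$.  For $j=1$ the meridian is $\alpha$, and this is
  the hypothesis.

  Assume the assertion for some $j<n$.  Put $E=E(J_{n-j})$ and
  $\Gamma=\Gamma_{j+1}$, and let $t\in\Gamma$ be the image of the meridian of
  $J_{n-j}$.  Then $\Q(t)$ is a subfield of the skew field $\cK$ of~$\Gamma$,
  and the preimage of $E$ in the $\Gamma$-cover is a disjoint union of infinite
  cyclic covers.  Let $\eta\subset E$ be the meridian of $J_{n-j-1}$.  It is
  null-homologous in~$E$, so it lies in~$\pi^{j+1}$.

  Suppose that $\eta\in\pi^{j+2}$.  Then a lift $\tilde\eta$ bounds a 2-chain
  $u$ in $X$ with coefficients in~$\Q\Gamma$.  It also bounds a 2-chain $z$ in
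  $E$ with coefficients in~$\Q(t)$, since $\cA(E)$ is torsion.  Let
  $x=[u-z]\in H_2(X;\cK)$.  We compute the equivariant intersection number
  $x\cdot x$ in two ways.

  First, by Lemma~\ref{lemma:basis}, $x$ is a combination of the lifted
  surfaces $\tilde S_i$, with coefficients
  $-x\cdot\tilde S_i=-u\cdot\tilde S_i\in\Q\Gamma$.  Therefore
  $x\cdot x\in\Q\Gamma$.  Second, move the boundary of $u$ to a parallel curve
  $\tilde\eta'$ to obtain a chain~$u'$.  It represents the image of $x$ in
  $H_2(X,\partial X;\cK)$, so
  \[
    x\cdot x=u\cdot u'\pm z\cdot\tilde\eta',
  \]
  where $u\cdot u'\in\Q\Gamma$, and $z\cdot\tilde\eta'\in\Q(t)$ is computed
  in~$E$.

  It follows that $z\cdot\tilde\eta'$ lies in $\Q(t)\cap\Q\Gamma$.  This
  intersection is $\Q[t^{\pm1}]$, because $\Q\Gamma$ is free over $\Q[t^{\pm1}]$
  with a basis containing~$1$.  So the classical Blanchfield pairing of
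  $J_{n-j}$ vanishes on $(\eta,\eta)$.  This is impossible, since the pairing is
  nonsingular and $\eta$ generates $\cA(E)\ne0$.  Hence $\eta\notin\pi^{j+2}$.
\end{proof}

\subsection{Comparing $\rho$-invariants}
\label{subsection:rho}

We use three standard properties of the invariant $\rhot(M,\phi)\in\R$ of a
closed 3-manifold $M$ and a homomorphism $\phi\colon\pi_1(M)\to\Gamma$.

\named{Cheeger-Gromov bound \textnormal{(\cite{ChG})}}
For fixed $M$, the numbers $|\rhot(M,\phi)|$ are bounded independently of
$\Gamma$ and~$\phi$.

\named{Signature defects \textnormal{(\cite[Section~5]{COT03})}}
If $\Gamma$ is PTFA and $\phi$ extends over a topological 4-manifold $X$ bounded
by~$M$, then $\rhot(M,\phi)=\sign^{(2)}_\Gamma(X)-\sign(X)$.  Here
$\sign^{(2)}_\Gamma(X)$ is the $L^2$-signature of the intersection form on
$H_2(X;\cK)$, which is $-r$ for the form $-I$ of rank~$r$.

\named{Satellite formula \textnormal{(\cite[Lemma~2.3]{CHL09},
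    after~\cite{COT04})}}
Suppose $\Gamma$ is PTFA and $\phi\colon\pi_1(M(P(\eta,J)))\to\Gamma$ has
infinite cyclic image on $\pi_1(E(J))$.  Then there is
$\phi'\colon\pi_1(M(P))\to\Gamma$ with
$\rhot(M(P(\eta,J)),\phi)=\rhot(M(P),\phi')+\rho_0(J)$.

\begin{proof}[Proof of Theorem~\ref{theorem:case-1}]
  Let $\phi\colon\pi_1(M(K))\to\Gamma_{n+1}$ be induced by inclusion.  By
  Lemma~\ref{lemma:basis}, both signatures of $X$ are $-b_2(X)$, so
  $\rhot(M(K),\phi)=0$.  If $\alpha\ne0$ in $\cA(X)$, then $\phi$ has infinite
  cyclic image on $\pi_1(E(J_0))$ by Lemma~\ref{lemma:nontrivial}.  The
  satellite formula gives $\rho_0(J_0)=-\rhot(M(K_s^\circ),\phi')$,
  contrary to~\ref{item:J}.
\end{proof}

\section{Case 2: An obstruction from $d$-invariants}
\label{section:case-2}

\begin{theorem}
  \label{theorem:case-2}
  If $X$ is a smooth $1$-negaton for $K$, then $\alpha\ne0$ in~$\cA(X)$.
\end{theorem}

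We recall the inequality of Ozsv\'ath and Szab\'o in the form used here and in
Section~\ref{section:upper-bound}.

\named{The $d$-invariant inequality
  \textnormal{(\cite[Theorems~9.6 and~9.15]{OS},
    \cite[Proposition~4.3 and Theorem~4.7]{LR})}}
Let $Z$ be a connected negative semidefinite 4-manifold with $b_1(Z)=0$, whose
boundary $Y$ is connected and has $b_1(Y)\le1$.  If $\ft$ is a \spinc\ structure
on $Z$ such that $c_1(\ft|_Y)$ is torsion, then
\begin{equation}
  \label{equation:OS}
  c_1(\ft)^2+b_2^-(Z)\le 4\dbot(Y,\ft|_Y)+2b_1(Y).
\end{equation}
The invariant $\dbot$ is additive under connected sum.  For a rational homology
sphere it is the correction term~$d$, which changes sign with the orientation.

\medskip
For a rational homology sphere $Y$, let $\dmax(Y)$ be the maximum of $d(Y,\fs)$
over all \spinc\ structures~$\fs$.  Recall that $\Sigma_m$ of any knot is a
rational homology sphere when $m$ is prime.  Let $K'$ be the knot obtained from
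$K$ by $(-1)$-surgery along $k$ zero-framed parallel copies of~$\beta$.  The
next lemma is proved in Section~\ref{section:upper-bound}.

\begin{lemma}
  \label{lemma:upper-bound}
  For every prime $m$, we have $4\dmax(\Sigma_m(K'))\le(C_s+8)m$.
\end{lemma}

\subsection{Linking numbers in the branched covers}

Let $m$ be a prime and put $N=(s+1)^m-s^m$.  The cover $\Sigma_m(K)$ is
assembled from $m$ copies of $S^3$ cut along~$F$, indexed by $i\in\Z_m$.  For a
curve $\gamma$ in $S^3\sm F$, let $\gamma_i$ be its lift to the $i$th copy.
Linking numbers in $\Sigma_m(K)$ take values in~$\Q$.

\begin{lemma}
  \label{lemma:linking}
  Let $\beta'$ be a zero-framed parallel of~$\beta$.  For all $i$, we have
  $\lk(\beta'_0,\beta_i)=0$, and $\lk(\alpha_0,\beta_i)$ has order $N$
  in~$\Q/\Z$.
\end{lemma}

\begin{proof}
  By~\eqref{equation:seifert}, the two pushoffs of $a$ can be labeled $a^+$ and
  $a^-$ so that they are homologous in $S^3\sm F$ to $(s+1)\beta$ and $s\beta$
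  respectively.  Number the copies so that $a^+_i$ is parallel to $a^-_{i+1}$
  across a lift of~$F$.  Let $\gamma$ be $\beta'$ or $\alpha$, and put
  $\epsilon=\lk(\gamma,a)$ and $\ell_i=\lk(\gamma_0,\beta_i)$.  Since
  $\lk(\gamma,\beta)=0$, 2-chains in $S^3\sm F$ bounded by $a^+-(s+1)\beta$ and
  $a^--s\beta$ have intersection number $\epsilon$ with~$\gamma$.  Lifting these
  chains gives
  \[
    (s+1)\ell_i+\epsilon\,\delta_{i,0}=\lk(\gamma_0,a^+_i)
    =\lk(\gamma_0,a^-_{i+1})=s\,\ell_{i+1}+\epsilon\,\delta_{i+1,0}
    \qquad(i\in\Z_m).
  \]
  For $\gamma=\beta'$ we have $\epsilon=0$, and the only solution is zero since
  $N\ne0$.  For $\gamma=\alpha$ we have $\epsilon=1$, and the unique solution is
  \[
    N\ell_0=s^{m-1}-(s+1)^{m-1},\qquad
    N\ell_i=(s+1)^{i-1}s^{m-1-i}\quad(0<i<m).
  \]
  These integers are prime to $N$, because $s$ and $s+1$ are, and
  $(s+1)N\ell_0=s^{m-1}-N$.
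\end{proof}

\subsection{Averaging over \spinc\ structures}

\begin{proof}[Proof of Theorem~\ref{theorem:case-2}]
  Suppose $\alpha=0$ in $\cA(X)$.  Then $c\alpha=0$ in $H_1(X;\Z[t^{\pm1}])$ for
  some integer $c>0$.  Choose a prime $m$ so large that $N>c$.

  Take the $m$-fold cyclic cover of $X$, and attach a 2-handle along the
  preimage of a zero-framed meridian.  The result $X_m$ has boundary
  $\Sigma_m(K)$, and $c\alpha_0$ is null-homologous in it.  Since $H_1(X)=\Z$,
  multiplication by $t-1$ is onto on $H_1(X;\Z_m[t^{\pm1}])$, and hence so is
  multiplication by $t^m-1=(t-1)^m$.  The Wang sequence then gives
  $H_1(X_m;\Z_m)=0$.  Thus $b_1(X_m)=b_3(X_m)=0$, and
  $b_2(X_m)=\chi(X_m)-1=m\,b_2(X)$.  The surfaces $S_i$ lift to $m\,b_2(X)$
  disjoint surfaces of square~$-1$, which therefore form a basis
  of~$H_2(X_m;\Q)$.

  Now lift the $k$ surgery curves defining $K'$, with their framings, and attach
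  2-handles to $X_m$ along these $km$ curves.  We obtain a 4-manifold $Z$ with
  $b_1(Z)=0$ and $\partial Z=\Sigma_m(K')$.  Complete the cores of the handles
  by rational 2-chains in $\Sigma_m(K)$ to get classes
  $e_1,\ldots,e_{km}\in H_2(Z;\Q)$.  Their intersection numbers are the linking
  numbers of the framed attaching curves.  So by Lemma~\ref{lemma:linking}, the
  $e_j$ and the lifted surfaces form a basis of $H_2(Z;\Q)$ with intersection
  matrix~$-I$.  For every \spinc\ structure $\ft$ on $Z$, we thus have
  \[
    c_1(\ft)^2+b_2^-(Z)=\sum_v\big(1-\langle c_1(\ft),v\rangle^2\big),
  \]
  where $v$ runs over this basis.

  For each $v$ there is a class in $H^2(Z;\Z)$ with value $\pm1$ on $v$ and $0$
  on the other basis elements, namely the Poincar\'e dual of the lifted surface
  or of the cocore of the handle.  By adding such classes to $\ft$, we can
  reduce each $\langle c_1(\ft),v\rangle$ modulo~$2$ into $[-1,1]$.  Define
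  $h\colon\R/2\Z\to[0,1]$ by $h(u)=1-u^2$ for $u\in[-1,1]$.  Then
  \eqref{equation:OS} gives
  \begin{equation}
    \label{equation:lower-bound}
    4\dmax(\Sigma_m(K'))\ge\sum_{j=1}^{km}h\big(\langle c_1(\ft),e_j\rangle\big)
    \quad\text{for every }\ft.
  \end{equation}

  The curve $\alpha_0$ misses the attaching curves, so a 2-chain in $X_m$
  bounded by $c\alpha_0$ is a relative cycle in $(Z,\partial Z)$.  Let
  $y\in H^2(Z;\Z)$ be its Poincar\'e dual.  Each $\langle y,e_j\rangle$ equals
  $\pm c\lk(\alpha_0,\beta_i)$ for some~$i$.  By Lemma~\ref{lemma:linking} and
  the choice of $m$, it lies in $\frac1N\Z$ but not in~$\Z$.  Fix $\ft$ and~$j$.
  As $l$ runs from $1$ to~$N$, the values
  \[
    \langle c_1(\ft+ly),e_j\rangle
    =\langle c_1(\ft),e_j\rangle+2l\langle y,e_j\rangle
  \]
  are uniformly distributed over some $r\ge2$ equally spaced points of~$\R/2\Z$.
  At least $\lfloor r/2\rfloor\ge r/3$ of these points lie in
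  $[-\frac12,\frac12]$, where $h\ge\frac34$.  So the average of $h$ over these
  values is at least~$\frac14$.  Averaging \eqref{equation:lower-bound} over the
  \spinc\ structures $\ft+ly$ and using Lemma~\ref{lemma:upper-bound}, we obtain
  \[
    \frac{km}{4}\le4\dmax(\Sigma_m(K'))\le(C_s+8)m.
  \]
  This contradicts~\ref{item:k}.
\end{proof}

\section{Upper bounds for the $d$-invariants}
\label{section:upper-bound}

It remains to prove Lemma~\ref{lemma:upper-bound} and to justify the choices
\ref{item:k} and~\ref{item:D}.  Throughout this section $m$ is a prime.

\subsection{The untwisted knot}

\begin{lemma}
  \label{lemma:untwisted}
  There is a constant $C_s$ such that $4\dmax(\Sigma_m(R_0))\le C_sm$ for
  all~$m$.
\end{lemma}

\begin{proof}
  The knot $R_0=P(q,-q,-1)$ is obtained from the unknot $P(1,-q,-1)$ by
  $(+1)$-surgery along $s$ circles around the first column.  Let $A(t)$ be the
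  equivariant linking matrix of these framed circles in the infinite cyclic
  cover of the unknot exterior.  It is hermitian, $A(1)=I$, and it presents the
  Alexander module of $R_0$ \cite[Chapter~7]{Rol}.  Since $\Delta_s$ has no zeros
  on the unit circle, $A(\omega)$ is positive definite for all $|\omega|=1$, by
  continuity.  Let $C_s=\max_{|\omega|=1}\tr A(\omega)$.

  Attach 2-handles to $D^4$ along the lifts of the framed circles to
  $\Sigma_m(U)=S^3$.  The result $Z$ has boundary $\Sigma_m(R_0)$.  In the basis
  $v_1,\ldots,v_{sm}$ given by the handles, its intersection matrix is obtained
  by substituting the cyclic $m\times m$ permutation matrix for $t$ in $A(t)$,
  so it is unitarily equivalent to $\bigoplus_{\omega^m=1}A(\omega)$.  Hence $Z$
  is positive definite and $\sum v_i^2\le C_sm$.

  Every \spinc\ structure $\fs$ on $\partial Z$ extends to some $\ft$ on $Z$,
  since $H_1(Z)=0$.  Identify $H^2(Z;\Q)$ with $H_2(Z;\Q)$ by the intersection
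  form.  Without changing $\fs$, we may add any even multiple of $v_i$
  to~$c_1(\ft)$.  Do this for $i=sm,\ldots,1$ in turn, so that $c_1(\ft)$ has
  coordinates in $[-1,1]$ with respect to the Gram-Schmidt orthogonalization
  $\{v_i^*\}$.  Then $c_1(\ft)^2\le\sum(v_i^*)^2\le\sum v_i^2\le C_sm$.
  Applying \eqref{equation:OS} to $-Z$ gives $4d(\partial Z,\fs)\le C_sm$.
\end{proof}

\subsection{The effect of satellite operations}

The invariant $V_0(J)=-\frac12d(S^3_1(J))$ lies between $0$ and the genus
of~$J$.  It vanishes exactly when $H_0(CFK^\infty(J))=\Z_2$ is generated by a
cycle of bifiltration at most $(0,0)$; see \cite[Proposition~1.6 and
Section~2.2]{NW}.  For the torsion \spinc\ structure,
$\dbot(M(J))=2V_0(-J)-\frac12$ by \cite[Proposition~4.12]{OS}.  The next lemma
is a one-sided variant of \cite[Theorem~1.3]{KKK}.

\begin{lemma}
  \label{lemma:satellite}
  If $\lk(P,\eta)=0$, then
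  \[
    \dmax(\Sigma_m(P(\eta,J)))\le\dmax(\Sigma_m(P))+2mV_0(-J).
  \]
\end{lemma}

\begin{proof}
  We pass from $\Sigma_m(P)$ to $\Sigma_m(P(\eta,J))$ in $m$ steps.  Each step
  replaces a solid torus by $E(J)$, with the longitude of $J$ in place of the
  meridian of the solid torus.  This does not change homology.  Suppose one step
  turns $Y$ into~$Y'$.  It suffices to show that
  $\dmax(Y')\le\dmax(Y)+2V_0(-J)$.

  Attach a 2-handle to $Y'\times[0,1]$ along the longitude of $J$ in the torus
  $\partial E(J)$, with the framing given by this torus.  This is a zero-framed
  null-homologous curve, and the new boundary component is $Y\csum M(J)$.
  Remove a neighborhood of an arc joining the two boundary components.  The
  result $Z$ has $b_1(Z)=0$ and $\partial Z=-Y'\csum Y\csum M(J)$.  The group
  $H_2(Z;\Q)$ is generated by a capped-off Seifert surface of~$J$, which has
  square zero.

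  Any \spinc\ structure $\fs'$ on $Y'$ extends over the handle.  The value of
  $c_1$ on the capped-off surface is even, and adding the dual of the cocore
  changes it by~$2$.  So there is an extension with torsion~$c_1$.  If $\fs$ is
  its restriction to $Y$, then \eqref{equation:OS} reads
  \[
    0\le-4d(Y',\fs')+4d(Y,\fs)+4\big(2V_0(-J)-\tfrac12\big)+2.\qedhere
  \]
\end{proof}

The following lemma justifies~\ref{item:D}.  Sato~\cite[Theorem~1.5]{Sato}
proved a sharper result, by which $g_4(B)$ copies of $\Wh$ are enough.  The weak
form that we need has a quick proof.

\begin{lemma}
  \label{lemma:domination}
  For every knot $B$, some connected sum $D$ of copies of $\Wh$ satisfies
  $V_0(B\csum-D)=0$.
\end{lemma}

\begin{proof}
  The generator of $H_0(CFK^\infty(B))$ is represented by a cycle $u$ with first
  filtration at most~$0$, and by a cycle $v$ with second filtration at most~$0$.
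  Choose $w$ of degree $1$ with $\partial w=u+v$, and $p\ge1$ such that $u$, $v$
  and $w$ have bifiltration at most~$(p,p)$.  Let $D$ be the sum of $2p$ copies
  of~$\Wh$.

  By Hedden, Kim and Livingston \cite[Proposition~6.1 and Appendix~B]{HKL},
  $CFK^\infty(D)$ is filtered homotopy equivalent to the direct sum of an
  acyclic complex and the staircase complex of the torus knot $T_{2,4p+1}$.  The
  staircase has generators $x_0,\ldots,x_{2p}$ of degree~$0$ and
  $y_1,\ldots,y_{2p}$ of degree~$1$, where $x_l$ has bifiltration $(l,2p-l)$,
  $y_l$ has bifiltration $(l,2p-l+1)$, and $\partial y_l=x_{l-1}+x_l$.  Send
  $x_l$ to $u$ for $l<p$ and to $v$ for $l\ge p$.  Send $y_p$ to~$w$, and the
  other $y_l$ and the acyclic summand to zero.  This defines a filtered chain
  map $CFK^\infty(D)\to CFK^\infty(B)$ which is an isomorphism on homology.  Such
  a map is a generating cycle of degree $0$ and bifiltration at most $(0,0)$ in
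  $CFK^\infty(B)\otimes CFK^\infty(D)^*\simeq CFK^\infty(B\csum-D)$.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lemma:upper-bound}]
  The $k$ surgeries along parallels of $\beta$ turn $R_k$ into~$R_0$.  They
  commute with the satellite operations along $\alpha$ and $\beta$, since all
  these modifications take place in disjoint solid tori.  So $K'$ is obtained
  from $R_0$ by two satellite operations of winding number zero, with companions
  $J_{n-1}$ and $-B\csum D$.  Since $n\ge2$, the knot $J_{n-1}$ has genus one,
  and thus $V_0(-J_{n-1})\le1$.  By~\ref{item:D}, $V_0(B\csum-D)=0$.
  Lemmas~\ref{lemma:untwisted} and~\ref{lemma:satellite} now give
  $4\dmax(\Sigma_m(K'))\le C_sm+8m$.
\end{proof}

This completes the proof of Theorem~\ref{theorem:case-2}, and with it the proof
of Theorem~\ref{theorem:main}.

\begin{thebibliography}{COT04}

\bibitem[Cha21]{Cha21}
J.~C. Cha, \emph{Primary decomposition in the smooth concordance group of
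topologically slice knots}, Forum Math. Sigma \textbf{9} (2021);
arXiv:1910.14629.

\bibitem[CK21]{CK}
J.~C. Cha and M.~H. Kim, \emph{The bipolar filtration of topologically slice
knots}, Adv. Math. \textbf{388} (2021); arXiv:1710.07803.

\bibitem[CG85]{ChG}
J.~Cheeger and M.~Gromov, \emph{Bounds on the von Neumann dimension of
$L^2$-cohomology and the Gauss-Bonnet theorem for open manifolds},
J. Differential Geom. \textbf{21} (1985), 1--34.

\bibitem[CHH13]{CHH}
T.~D. Cochran, S.~Harvey, and P.~Horn, \emph{Filtering smooth concordance
classes of topologically slice knots}, Geom. Topol. \textbf{17} (2013),
2103--2162.

\bibitem[CHL09]{CHL09}
T.~D. Cochran, S.~Harvey, and C.~Leidy, \emph{Knot concordance and higher-order
Blanchfield duality}, Geom. Topol. \textbf{13} (2009), 1419--1482.

\bibitem[CHL11]{CHL11}
T.~D. Cochran, S.~Harvey, and C.~Leidy, \emph{Primary decomposition and the
fractal nature of knot concordance}, Math. Ann. \textbf{351} (2011), 443--508.

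\bibitem[CH15]{CH}
T.~D. Cochran and P.~Horn, \emph{Structure in the bipolar filtration of
topologically slice knots}, Algebr. Geom. Topol. \textbf{15} (2015), 415--428.

\bibitem[COT03]{COT03}
T.~D. Cochran, K.~E. Orr, and P.~Teichner, \emph{Knot concordance, Whitney
towers and $L^2$-signatures}, Ann. of Math. (2) \textbf{157} (2003), 433--519.

\bibitem[COT04]{COT04}
T.~D. Cochran, K.~E. Orr, and P.~Teichner, \emph{Structure in the classical knot
concordance group}, Comment. Math. Helv. \textbf{79} (2004), 105--123.

\bibitem[CT07]{CT}
T.~D. Cochran and P.~Teichner, \emph{Knot concordance and von Neumann
$\rho$-invariants}, Duke Math. J. \textbf{137} (2007), 337--379.

\bibitem[FQ90]{FQ}
M.~H. Freedman and F.~Quinn, \emph{Topology of 4-manifolds}, Princeton
University Press, 1990.

\bibitem[GW13]{GW}
J.~E. Greene and L.~Watson, \emph{Turaev torsion, definite 4-manifolds, and
quasi-alternating knots}, Bull. Lond. Math. Soc. \textbf{45} (2013), 962--972.

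\bibitem[HKL16]{HKL}
M.~Hedden, S.-G. Kim, and C.~Livingston, \emph{Topologically slice knots of
smooth concordance order two}, J. Differential Geom. \textbf{102} (2016),
353--393.

\bibitem[HLR12]{HLR}
M.~Hedden, C.~Livingston, and D.~Ruberman, \emph{Topologically slice knots with
nontrivial Alexander polynomial}, Adv. Math. \textbf{231} (2012), 913--939.

\bibitem[KKK19]{KKK}
M.~H. Kim, S.-G. Kim, and T.~Kim, \emph{One-bipolar topologically slice knots
and primary decomposition}, arXiv:1911.08055.

\bibitem[Kim05]{Kim}
S.-G. Kim, \emph{Polynomial splittings of Casson-Gordon invariants}, Math. Proc.
Cambridge Philos. Soc. \textbf{138} (2005), 59--78.

\bibitem[LR14]{LR}
A.~S. Levine and D.~Ruberman, \emph{Generalized Heegaard Floer correction
terms}, Proceedings of the G\"okova Geometry-Topology Conference 2013, 2014,
76--96.

\bibitem[NW15]{NW}
Y.~Ni and Z.~Wu, \emph{Cosmetic surgeries on knots in $S^3$}, J. Reine Angew.
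Math. \textbf{706} (2015), 1--17.

\bibitem[OS03]{OS}
P.~Ozsv\'ath and Z.~Szab\'o, \emph{Absolutely graded Floer homologies and
intersection forms for four-manifolds with boundary}, Adv. Math. \textbf{173}
(2003), 179--261.

\bibitem[Rol76]{Rol}
D.~Rolfsen, \emph{Knots and links}, Publish or Perish, 1976.

\bibitem[Sat19]{Sato}
K.~Sato, \emph{The $\nu^+$-equivalence classes of genus one knots},
arXiv:1907.09116.

\end{thebibliography}

\end{document}
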